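# ħ corrections to the trace formula for potentials of finite smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$th $\hbar$ correction to Gutzwiller's trace formula contains $2k+2$ derivatives of the potential, but its existing derivations assume infinitely many. We determine how many are needed. For a potential of class $C^s$ in $f\ge2$ dimensions, we prove the corrected trace formula with an error of order $\hbar^{\gamma}$, where $\gamma=\min(s/2-1,\,s-f+1/2)$, whenever $\gamma\geq0$. Examples show that this exponent is optimal. In two dimensions, each term of the expansion is valid as soon as the derivatives it contains are continuous. For $f\ge3$, Gutzwiller's formula holds for all $C^s$ potentials if and only if $s>f-1/2$. The corrections are obtained explicitly, also for self-retracing orbits.

## I. Introduction

Gutzwiller's trace formula [1] expresses the oscillations of a quantum level density as a sum over classical periodic orbits. It is the first term of an expansion in $\hbar$, whose next terms were studied by Gaspard, Alonso and Burghardt [2] and by Vattay and Rosenqvist [3]. For $H=p^2/2+V(q)$, Grémaud [4] found a Jacobian term missing from the first correction and reduced the whole correction to differential equations along the orbit. His method was later extended to symmetries [5,6]. It is formal, and its expression diverges on self-retracing orbits [6].

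For $C^\infty$ potentials the expansion has been proved to all orders [7,8], and its coefficients have been related to normal forms [9]. At a given order these proofs use finitely many derivatives, but they do not say how many are necessary. Wunsch, Yang and Zou [10] recently obtained the leading contribution of each orbit for potentials that are smooth except across a hypersurface. For potentials that may be rough everywhere, sharp results exist for the mean level density (see [11] and its references). We know of none for the periodic orbit terms.

In the present paper we settle this question. Let $\hat H=-\hbar^2\nabla^2/2+V$ on $\mathbb R^f$, $f\geq 2$. We fix an energy $E$ and a time window $g\in C_c^\infty(0,\infty)$, and assume the following.

1. $V$ is locally of class $C^s$ with $s\ge2$ (the Hölder class if $s$ is not an integer), $\liminf_{|q|\to\infty}V>E$, and $\nabla V\ne0$ where $V=E$.
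2. Every periodic orbit $l$ of energy $E$ with period $T_l\in\operatorname{supp}g$, repetitions included, has a stability matrix $m_l$ with $\det(m_l-1)\ne0$.

For any fixed $E'$ between $E$ and $\liminf V$, put

$$\mathcal N=\sum_{E_n<E'}\int dt\,g(t)\,e^{it(E-E_n)/\hbar},\tag{1}$$

where the $E_n$ are the eigenvalues of $\hat H$. This is $i\hbar$ times the trace of the Green's function, seen through the window $g$. We define the remainder $R$ by

$$\mathcal N=\sum_l\frac{T_l^\sharp\,e^{iS_l/\hbar-i\pi\mu_l/2}}{|\det(m_l-1)|^{1/2}}\sum_{0\le k\le s/2-1}(i\hbar)^kC_{k,l}+R.\tag{2}$$

Here $T_l^\sharp$, $S_l$ and $\mu_l$ are the primitive period, the reduced action and the Maslov index. The coefficients are given by Eq. (23), and $C_{0,l}=g(T_l)$. Set

$$\gamma=\min\left(\frac s2-1,\;s-f+\frac12\right),\qquad s_0=\max\left(2,f-\frac12\right).\tag{3}$$

We prove two statements.

**(A)** *If $s\ge s_0$, then $R=O(\hbar^\gamma)$. If $s$ is also an integer, then $R=o(\hbar^\gamma)$.*

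**(B)** *For every $f\ge2$ and every noninteger $s>2$, there are $V,E,g$ satisfying the assumptions with $\limsup_{\hbar\to0}\hbar^{-\gamma}|R|>0$. For integer $s\geq2$, they can be chosen so that $\hbar^{-\gamma}|R|$ exceeds, along a sequence $\hbar\to0$, any prescribed function tending to zero.*

The expansion up to order $\hbar^k$ therefore holds with error $o(\hbar^k)$ for all $C^s$ potentials exactly when

$$s\ge2k+2\quad\text{and}\quad s>k+f-\tfrac12.\tag{4}$$

In particular, the first correction is valid for every $C^4$ potential in two and three dimensions, but not in four. The second condition comes from orbits that return to their initial position with a different momentum. A ripple of the potential on the scale of the de Broglie wavelength can supply the missing momentum.

We compute the trace with coherent states, following Combescure, Ralston and Robert [8], and use the moving frame of Hepp and Hagedorn [12]. The idea of smoothing rough coefficients on the scale of a wave packet is taken from Smith and from Koch and Tataru [13]. The main additional step is a sharp estimate of what each finer scale contributes to the trace.

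Sections II and III give bounds on the propagator and the Green's function. Section IV derives the periodic orbit terms, and Sec. V completes the proof of (A). Section VI proves (B). The classical estimates are collected in the Appendix.

## II. The propagator

We write $\lambda=\hbar^{1/2}$, $\nu=\lfloor s\rfloor$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $x_+=\max(x,0)$. The constants implied by $\lesssim$ do not depend on $\hbar$ or on the smoothing length. The integer $N$ is arbitrarily large, and times stay in a bounded interval. The classical flow of $H$, which is of class $C^1$, is denoted by $X=(q,p)\mapsto X_t=(q_t,p_t)$. Until Sec. VI we assume $s\ge s_0$.

### A. Smoothing the potential

By Agmon's estimates and the min-max principle [14], a change of $V$ inside the classically forbidden region, keeping it forbidden, shifts the relevant eigenvalues by exponentially small amounts. We may thus take $V$ to be a positive definite quadratic form plus a bounded function with bounded derivatives up to order $\nu$. Those of order $\nu$ are uniformly continuous, and uniformly Hölder if $s>\nu$. The sum (1) may then run over all eigenvalues, at a cost $O(\hbar^\infty)$.

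Let $\omega(\delta)=\delta^s\kappa(\delta)$, with $\kappa=1$ for noninteger $s$. For integer $s$, let $\kappa(\delta)$ be $\delta^{1/2}$ plus the modulus of continuity of the derivatives of order $\nu$. The Taylor polynomial $V_q^{[\nu]}(x)$ of degree $\nu$ approximates $V(q+x)$ within $O(\omega(|x|))$, and $\omega(a\delta)\lesssim\langle a\rangle^{\nu+1}\omega(\delta)$.

Let $V_\delta$ be the convolution of $V$ with $\delta^{-f}\vartheta(\cdot/\delta)$, where $\vartheta$ is a real Schwartz function whose Fourier transform equals 1 on the unit ball. This operation leaves polynomials unchanged. Putting the derivatives on $\vartheta$, we get for every multi-index $\alpha$

$$\left|\partial_y^\alpha\left[V_\delta(q+\delta y)-V_q^{[\nu]}(\delta y)\right]\right|\lesssim\omega(\delta)\langle y\rangle^{\nu+1}.\tag{5}$$

At $y=0$ and for $\delta\le1$, this gives

$$|V-V_\delta|\lesssim\omega(\delta),\qquad|\partial^\alpha(V_\delta-V_{\delta/2})|\lesssim\omega(\delta)\delta^{-|\alpha|},\tag{6}$$

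as well as $|\partial^\alpha V_\delta|\lesssim1+\delta^{s_0-|\alpha|}$ for $|\alpha|\ge2$.

We parametrize the smoothing length by

$$\delta=\lambda/r,\qquad1\le r\lesssim1/\lambda.$$

In Secs. II and III, $\tilde H$ is the quantum Hamiltonian whose potential $\tilde V$ is any convex combination of $V_\delta$ and $V_{\delta/2}$. The classical flow is always that of the original $V$.

### B. Motion of wave packets

Let $y=q/\lambda$ and $\hat z=(y,-i\nabla_y)$, so that $[\hat z_a,\hat z_b]=i\Sigma_{ab}$ with $\Sigma$ the standard symplectic matrix. The translations $D(\zeta)=\exp(i\zeta_p\cdot y-\zeta_q\cdot\nabla_y)$ satisfy $D^\dagger\hat zD=\hat z+\zeta$. The packet with center $X$ and profile $\varphi$ is $|X,\varphi\rangle=D(X/\lambda)\varphi$. For the normalized Gaussian $\varphi_0\propto e^{-y^2/2}$ we write simply $|X\rangle$.

Differentiation in time shows that

$$e^{-it\tilde H/\hbar}|X,\varphi\rangle=e^{i\Theta/\hbar}|X_t,U_X(t)\varphi\rangle,\tag{7}$$

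where $\Theta=\int_0^t[(p\cdot\dot q-q\cdot\dot p)/2-H]\,dt'$ and $U_X(t)$ is generated by

$$K(t)=-\tfrac12\nabla_y^2+v(t,y),\qquad v=\frac{\tilde V(q_t+\lambda y)-V(q_t)-\lambda\nabla V(q_t)\cdot y}{\hbar}.$$

Since $\lambda\lesssim1/r$, we have $\lambda^{|\alpha|-2}\delta^{s_0-|\alpha|}\lesssim r^{|\alpha|+2-2s_0}$. Moreover $2s_0-2\ge f$. Hence

$$|v|\lesssim\langle y\rangle^2,\qquad|\nabla v|\lesssim\langle y\rangle,\qquad|\partial^\alpha v|\lesssim r^{(|\alpha|-f)_+}\quad(|\alpha|\ge2).\tag{8}$$

At fixed $\hbar$, such a propagator preserves the Schwartz space [15]. We claim that it also preserves, uniformly in $X$, $\hbar$ and $r$, the family of bounds

$$\|\hat z^\alpha\psi\|\lesssim r^{(|\alpha|-f)_+}\quad\text{for all }\alpha.\tag{9}$$

Indeed, the time derivative of $\|\hat z^\alpha\psi\|$ is at most $\|[\hat z^\alpha,K]\psi\|$. The kinetic energy and the terms containing $\nabla v$ are controlled by monomials of degree at most $|\alpha|$. A term containing $j\ge2$ derivatives of $v$ multiplies a monomial of degree $|\alpha|-j$, and

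$$(j-f)_++(|\alpha|-j-f)_+\le(|\alpha|-f)_+.$$

Gronwall's inequality for $\sum_{|\alpha|\le N}r^{-(|\alpha|-f)_+}\|\hat z^\alpha\psi\|$ proves the claim.

Now let $\psi$ satisfy (9), and let $\varphi'$ satisfy $\|y^\alpha\partial^{\alpha'}\varphi'\|\lesssim r^{|\alpha'|}$ for all $\alpha,\alpha'$. Apply the identity $\zeta_aD(\zeta)=[\hat z_a,D(\zeta)]$ up to $f$ times with position components and up to $N$ times with arbitrary components. Only the latter cost a factor $r$ each, so

$$|\langle\varphi'|D(\zeta)\psi\rangle|\lesssim\langle\zeta_q\rangle^{-f}\langle\zeta/r\rangle^{-N}.\tag{10}$$

Thus, although the packet may spread over $r$ times its initial width, the overlap starts to decay in position at the initial width.

## III. The Green's function

For any $g\in C_c^\infty(\mathbb R)$, define

$$\hat G_g=\int dt\,g(t)\,e^{it(E-\tilde H)/\hbar}.$$

Let $\varphi$ range over a bounded set of Schwartz functions. We have $(\tilde H-H(X))|X,\varphi\rangle=\lambda|X,L\varphi\rangle$, with $L=\nabla H(X)\cdot\hat z+\lambda K(0)$.

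Expand $\hat z^\alpha L^j\varphi$, and consider a term with $a$ factors $\lambda v$ and $a'$ factors $\lambda\nabla_y^2$. If $a=0$, its norm is $O(\langle X\rangle^j)$. Otherwise at most $|\alpha|+j-a+a'$ derivatives fall on the factors $v$, and the prefactor is $\lambda^{a+a'}\lesssim r^{-a-a'}$. Powers of $y$ are absorbed by $\varphi$. Since $a\geq1$, Eq. (8) yields

$$\|\hat z^\alpha L^j\varphi\|\lesssim\langle X\rangle^j\,r^{(|\alpha|+j-f-2)_+}.\tag{11}$$

Put $e=(H(X)-E)/\lambda$. Integrating by parts $j$ times in $t$ writes $\hat G_g|X,\varphi\rangle$ as $e^{-j}$ times a bounded combination of the vectors $\hat G_{g^{(j-i)}}|X,L^i\varphi\rangle$, $0\le i\le j$.

For bounded $X$, Eq. (11) shows that $r^{-(j-2)_+}L^i\varphi$ satisfies (9). Taking the best of $j=0$, $2$ and $N+2$ gains a factor $\langle e\rangle^{-2}\langle e/r\rangle^{-N}$. With Eqs. (7) and (10), we obtain

$$|\langle X',\varphi'|\hat G_g|X,\varphi\rangle|\lesssim\int_{\operatorname{supp}g}\!dt\,\Big\langle\frac{H(X)-E}{\lambda}\Big\rangle^{-2}\Big\langle\frac{q_t-q'}{\lambda}\Big\rangle^{-f}\Big\langle\frac{|H(X)-E|+|X_t-X'|}{r\lambda}\Big\rangle^{-N}.\tag{12}$$

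When $|H(X)-E|$ exceeds a fixed positive constant, we have $|e|\gtrsim\langle X\rangle^2/\lambda$. Using (11) with $\alpha=0$, $j=N+4$ and $f\ge2$ then gives

$$\|\hat G_g|X,\varphi\rangle\|\lesssim\lambda^4(r\lambda)^N\langle X\rangle^{-N}.\tag{13}$$

## IV. Trace of the Green's function: periodic orbits

In this section $r=1$ and $\tilde V=V_\lambda$. We show that

$$\operatorname{Tr}\hat G_g=(2\pi\hbar)^{-f}\int dX\,\langle X|\hat G_g|X\rangle\tag{14}$$

equals the orbit sum in Eq. (2) up to $O(\varepsilon)$, where

$$\varepsilon=\omega(\lambda)/\hbar=\hbar^{s/2-1}\kappa(\lambda).$$

### A. Expansion around an orbit

Let $\mathcal P$ be the set of pairs $(X,t)$ with $H(X)=E$, $X_t=X$ and $t\in\operatorname{supp}g$. The Appendix shows that $\mathcal P$ consists of finitely many orbits and that, for bounded $X$ and $t\in\operatorname{supp}g$,

$$|H(X)-E|+|X_t-X|\gtrsim\min\{1,\operatorname{dist}((X,t),\mathcal P)\}.\tag{15}$$

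After a partition of unity in time, we may assume that $\operatorname{supp}g$ contains at most one period $T$. Fix a small $\eta>0$. By Eqs. (12), (13) and (15), points farther than $\lambda^{1-\eta}$ from the periodic orbits contribute $O(\hbar^\infty)$ to (14).

Near an orbit $Y(t)$, set $\mathbf n=\dot Y/|\dot Y|$ and use the coordinates

$$X=Y(t_0)+\lambda w,\quad w\perp\mathbf n,\qquad dX=\lambda^{2f-1}\big(|\dot Y|-\lambda\,\dot{\mathbf n}\cdot w\big)\,dt_0\,dw,\tag{16}$$

with $0\le t_0<T^\sharp$ and $|w|\le\lambda^{-\eta}$. This is the phase space analog of the Jacobian of Ref. [4]. It is regular at turning points because $\dot Y$ never vanishes.

We take $t_0$ as the origin of time. Let $M(t)$ be the monodromy matrix and $\hat M(t)$ the propagator of the linearized motion. We abbreviate $Y=Y(0)$, $M=M(T)$, $\hat M=\hat M(T)$, $\ell=\nabla H(Y)$ and $\varphi_w=D(w)\varphi_0$. Then $\dot Y=\Sigma\ell$, $M\dot Y=\dot Y$ and $M^\top\ell=\ell$. With $t=T+\lambda\sigma$, Eq. (7) gives exactly

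$$\langle X|\hat G_g|X\rangle=\lambda e^{iS/\hbar}\int d\sigma\,g(T+\lambda\sigma)\,\langle\varphi_w|e^{-i\sigma(\ell\cdot\hat z+\lambda K(0))}\,U_Y(T)|\varphi_w\rangle.\tag{17}$$

Let $K_j(t;z)$ be the term of degree $j$ in the Taylor expansion of $H(Y(t)+z)$. Define two series in $\lambda$, truncated after order $\lambda^{\nu-2}$, by $P(0)=Q(0)=1$ and

$$i\frac{dP}{dt}=\sum_{j=3}^{\nu}\lambda^{j-2}K_j\big(t;M(t)\hat z\big)P,\qquad i\frac{dQ}{d\sigma}=\sum_{j=2}^{\nu}\lambda^{j-1}K_j\big(0;M\hat z+\sigma\dot Y\big)Q.\tag{18}$$

These are the interaction picture expansions of the two propagators in (17). We now replace the product of these propagators by $D(\sigma\dot Y)\hat M\,Q(\sigma)P(T)$, in two steps.

First we replace $U_Y(T)$ by $\hat MP(T)$. By (5), $v$ differs from its Taylor approximation by a function which is $O(\varepsilon\langle y\rangle^{\nu+1})$ together with all its derivatives. Since also $\lambda^{\nu-1}\lesssim\varepsilon$,

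$$(i\partial_t-K)\,\hat M(t)P(t)\varphi_w=\varepsilon\langle w\rangle^{c_0}D(M(t)w)\,\psi,$$

where $c_0$ depends only on $\nu$ and $\psi$ stays in a bounded set of Schwartz functions. By Duhamel's formula and Eqs. (7) and (9), the error at time $T$ is $\varepsilon\langle w\rangle^{c_0}$ times a time integral of packets with bounded Schwartz profiles.

Because the flow is $C^1$, the centers of these packets are $Y+\lambda Mw+o(\lambda|w|)=X_T+o(\lambda|w|)$. We apply (12) to them with the window $g(T+\cdot)$. In the lower bound (15), the shift $o(\lambda|w|)$ is absorbed by the right-hand side. The error in (17) is therefore $O(\lambda\varepsilon\langle w\rangle^{-N})$, and it contributes $O(\varepsilon)$ to the trace.

Next we expand the other propagator. By Eqs. (10) and (15), we may restrict to $|\sigma|\lesssim\lambda^{-\eta}$ at a cost $O(\hbar^\infty)$. Note that $e^{-i\sigma\ell\cdot\hat z}=D(\sigma\dot Y)$ and that $K(0)$ carries an additional factor $\lambda$. Duhamel's formula and unitarity thus bound the error in the integrand by $\lambda^{\nu-1}$ times a fixed polynomial in $|w|$ and $|\sigma|$. The same bound covers the Taylor expansion of $g$ and the products of order higher than $\lambda^{\nu-2}$. After integration, these errors are $O(\lambda^{\nu-1-c_1\eta})$ with $c_1$ independent of $\eta$. This is $O(\varepsilon)$ for small $\eta$.

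### B. Gaussian integrals

For a polynomial $F$ in $\hat z$ and $\sigma$, define

$$I[F]=\frac{|\dot Y|}{(2\pi)^f}\int_{w\perp\mathbf n}dw\int d\sigma\,\langle\varphi_w|D(\sigma\dot Y)\hat MF|\varphi_w\rangle.$$

Up to a fixed polynomial, the matrix element decays rapidly in $(M-1)w+\sigma\dot Y$. Integration by parts in $\sigma$ gives rapid decay in $\ell\cdot w$ as well. The condition $\det(m-1)\ne0$ means that

$$(M-1)w+\sigma\dot Y=0,\quad\ell\cdot w=\mathbf n\cdot w=0\quad\Longrightarrow\quad w=0,\ \sigma=0.\tag{19}$$

So the iterated integral converges rapidly, and the cutoffs on $\sigma$ and $w$ can be removed with an error $O(\hbar^\infty)$.

We first compute $I[1]$. The operator $\int d\sigma\,D(\sigma\dot Y)\hat M=2\pi\delta(\ell\cdot\hat z)\hat M$ commutes with translations along $\dot Y$, and $|\dot Y|\,dw$ is the measure on the quotient by these translations. Choose linear symplectic coordinates $(y_1,\xi_1,z')$ in which $\ell\cdot z=\xi_1$ and $M$ is the direct sum of $m$ and a shear preserving $\xi_1$. The operator becomes $2\pi\delta(\hat\xi_1)\otimes\hat m$, where $\hat m$ is a metaplectic operator for $m$.

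The Mehlig–Wilkinson formula [16] states that

$$\hat m=\frac{e^{-i\pi\mu/2}}{|\det(m-1)|^{1/2}}\int\frac{d\zeta}{(2\pi)^{f-1}}\,e^{i\phi(\zeta)}D(\zeta),$$

with $\mu$ an integer and $\phi$ a real quadratic form. In $I[1]$, the integral over $\xi_1$ removes the delta function, and the integral over $z'$ selects $\zeta=0$. Hence

$$I[1]=e^{-i\pi\mu/2}\,|\det(m-1)|^{-1/2}.\tag{20}$$

By continuity, $\mu$ modulo 4 does not depend on $t_0$. It is the Maslov index in Eq. (2).

The other integrals follow by integration by parts. The projector $\Pi$ on $\varphi_w$ has the Weyl symbol $\pi_w=2^fe^{-|z-w|^2}$. The symbols of $\hat z\Pi$ and $\Pi\hat z$ are $(z\pm\frac i2\Sigma\nabla)\pi_w$. Write $\equiv$ for equality modulo $w$ derivatives tangent to the plane $w\perp\mathbf n$. Then $\nabla\pi_w\equiv-2\mathbf n(\mathbf n\cdot z)\pi_w$ and $(\dot{\mathbf n}\cdot w)\pi_w\equiv(\dot{\mathbf n}\cdot z)\pi_w$. It follows that

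$$\Pi\hat z\equiv\Gamma\hat z\,\Pi,\qquad(\dot{\mathbf n}\cdot w)\Pi\equiv\tfrac12\dot{\mathbf n}\cdot(1+\Gamma)\hat z\,\Pi,\qquad\Gamma=1+2i\Sigma\mathbf n\mathbf n^\top.\tag{21}$$

The first relation and the cyclicity of the trace give $I[(M\hat z+\sigma\dot Y)F]=I[F\,\Gamma\hat z]$. Integration by parts in $\sigma$ gives $I[(\ell\cdot\hat z)F]=-iI[\partial_\sigma F]$. With $Z=(\hat z,\sigma)$, these identities read

$$\mathcal A\,I[ZF]=\begin{pmatrix}-\Gamma\,I\big[[\hat z,F]\big]\\-i\,I[\partial_\sigma F]\end{pmatrix},\qquad\mathcal A=\begin{pmatrix}M-\Gamma&\dot Y\\\ell^\top&0\end{pmatrix}.$$

The matrix $\mathcal A$ is invertible. Indeed, if $\mathcal A(w,\sigma)^\top=0$, multiplying the first block row by $\ell^\top$ gives $\mathbf n\cdot w=0$, and (19) applies.

Both the commutator and $\partial_\sigma$ remove one factor at a time from $F$, so this is Wick's recursion. For a product of components of $Z$, the ratio $\mathbb E[F]=I[F]/I[1]$ is therefore the sum over all pairings. A pair in which $Z_a$ stands to the left of $Z_b$ has the value $\mathcal G_{ab}$, where

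$$\mathcal G=-i\begin{pmatrix}M-\Gamma&\dot Y\\\ell^\top&0\end{pmatrix}^{-1}\begin{pmatrix}\Gamma\Sigma&0\\0&1\end{pmatrix}.\tag{22}$$

### C. Obtaining $C_k$ from differential equations along the orbit

By (21), the Jacobian (16) becomes the factor $1+\lambda J$, with $J=-\dot{\mathbf n}\cdot(1+\Gamma)\hat z/(2|\dot Y|)$. The coefficient of an odd power of $\lambda$ is odd in $Z$ and has zero average. We thus obtain the orbit sum of Eq. (2), up to $O(\varepsilon)$, with

$$\sum_k(i\hbar)^kC_k=\frac1{T^\sharp}\int_0^{T^\sharp}dt_0\;\mathbb E\big[g(T+\lambda\sigma)\,Q(\sigma)P(T)\,(1+\lambda J)\big].\tag{23}$$

This identity is read order by order up to $\lambda^{\nu-2}$. The coefficient $C_k$ involves the derivatives of $V$ along the orbit up to order $2k+2$.

Write $P=\sum\lambda^jP_j$ and $Q=\sum\lambda^jQ_j$. Each $P_j$ is a polynomial of degree at most $3j$ in $\hat z$, so (18) is a finite triangular system of first order equations. The $Q_j$ are integrals of polynomials. For $g=1$ near $T$,

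$$iC_1=\frac1{T^\sharp}\int_0^{T^\sharp}dt_0\;\mathbb E\big[P_2+Q_1P_1+Q_2+(P_1+Q_1)J\big].$$

This takes the place of the sum $C_1+C_1^{T\to E}$ of Ref. [4]. It requires neither $\dot q\ne0$ nor $\partial_ET\ne0$.

As a check, take the self-retracing orbit of $H=(p^2+q^2)/2$ in one dimension. There $P=1$, and Eq. (22) gives $\mathbb E[Q_2]=1/(8E)$ and $\mathbb E[Q_1J]=-1/(8E)$. Thus $C_1=0$, as the exact spectrum requires.

## V. Trace of the Green's function: fine structure of the potential

It remains to pass from $V_\lambda$ to $V$. If a bounded term $\theta W$ is added to the potential, then

$$\frac{d}{d\theta}\operatorname{Tr}\hat G_g=-\frac1\hbar\operatorname{Tr}\big[W\hat G_{itg}\big].\tag{24}$$

We add the scales one at a time, from coarse to fine. At each step, the operator $\hat G_{itg}$ then contains no structure finer than that of $W$.

### A. Scales between $\hbar$ and $\hbar^{1/2}$

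Take $W=V_{\delta/2}-V_\delta$, with $\delta=\lambda/r$ and $r=1,2,4,\dots$. By (6), $W|X\rangle=\omega(\delta)|X,\varphi'\rangle$ with $\varphi'$ as in Eq. (10). Also $\omega(\delta)/\hbar\le\varepsilon r^{-s}$.

We evaluate the trace in (24) with coherent states and use (12) with $X'=X$. The resulting integral measures the set of nearly closed orbits, and is estimated in Eqs. (A2) and (A4) of the Appendix. Energies away from $E$ are covered by (13). With $b=\max(2,2f-3)$, the change of the trace in this step is at most a constant times

$$\varepsilon\,r^{-s}\left[r^f\Big(\frac1r+r\lambda\Big)^{1/2}+\lambda^{-b}(r\lambda)^N\right].\tag{25}$$

The first term comes from the neighborhood of the periodic orbits, and the second from the rest of phase space.

We sum over the powers of two $r\lesssim1/\lambda$, taking $N>s$. The sum of $(1/r+r\lambda)^{1/2}$ is bounded, and $b\ge f$. The total is therefore $O(\varepsilon+\varepsilon\lambda^{s-b})$. For $f=2$ this is $O(\varepsilon)$. For $f\ge3$,

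$$\varepsilon\lambda^{s-b}=\hbar^{s-f+1/2}\kappa(\lambda).\tag{26}$$

### B. Scales below the de Broglie wavelength

We stop at a length $\delta\in(c\hbar/2,c\hbar]$, where $c$ is a small constant, and take $W=V-V_\delta$. This potential transfers only momenta of modulus at least $1/c$.

Let $\psi$ be a normalized eigenfunction for the potential $V_\theta=V_\delta+\theta W$, with eigenvalue $E_n\le E+1$. Choose real smooth functions $\chi_1,\chi_2$ of the momentum, equal to 1 for large $|p|$. We require $\chi_1=1$ on $\operatorname{supp}\chi_2$, and $p^2/2+\inf V_\theta\ge E+2$ on $\operatorname{supp}\chi_1$. The eigenvalue equation gives

$$\|\chi_j\psi\|^2\le\langle\chi_j\psi|\hat H_\theta-E_n|\chi_j\psi\rangle=-\tfrac12\langle\psi|B_j|\psi\rangle,\qquad B_j=[\chi_j,[\chi_j,V_\theta]].$$

The operator $1-\chi_j$ is a superposition of translations of order $\hbar$. Thus $B_j$ involves only second differences of $V_\theta$, and $\|B_j\|\lesssim\hbar^2$. This gives $\|\chi_1\psi\|\lesssim\hbar$. Since $(1-\chi_1)B_2(1-\chi_1)=0$, we then get

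$$\|\chi_2\psi\|^2\lesssim\hbar^2\|\chi_1\psi\|\lesssim\hbar^3.$$

For small $c$ we have $(1-\chi_2)W(1-\chi_2)=0$, so $|\langle\psi|W|\psi\rangle|\lesssim\omega(\hbar)\hbar^{3/2}$. There are $O(\hbar^{-f})$ eigenvalues below $E+1$, and the others contribute $O(\hbar^\infty)$. The right-hand side of (24) is therefore $O(\hbar^{s-f+1/2}\kappa(\hbar))$.

Together with Sec. IV and Eq. (26), this gives $R=O(\hbar^\gamma\kappa(\lambda))$. Since $\kappa(\lambda)\to0$ for integer $s$, statement (A) is proved.

## VI. Application to two rippled oscillators

We prove (B) with one example for each of the two exponents in Eq. (3). In both examples $\operatorname{supp}g\subset(\pi,3\pi)$, $g(2\pi)=1$, and $\mathcal N$ is taken over all eigenvalues.

The potential is built by successive additions, $V^{(j)}=V^{(j-1)}+W_j$, starting from a smooth $V^{(0)}$. Each $W_j$ is a smooth function of one coordinate with

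$$|\partial^nW_j|\le Ca_j\delta_j^{\,s-n},\qquad0\le n\le\nu+1,\tag{27}$$

where $C$ is independent of $j$ and the $\delta_j$ decrease rapidly. For noninteger $s$ we take $a_j=1$. For integer $s$ we take the $a_j$ small and summable. The limit $V$ is then of class $C^s$. (For the Hölder estimate at distance $x$, split the sum at $\delta_j\approx x$.) Moreover, $V-V^{(0)}$ is as small as we wish in $C^2$.

Let $\gamma'$ be the exponent under consideration. The orbit sum in Eq. (2) will be the same for $V$ and for all $V^{(j)}$. We shall show that, at any sufficiently small $\hbar=\hbar_j$, a suitable $W_j$ gives

$$\big|\mathcal N[V^{(j)}]-\mathcal N[V^{(j-1)}]\big|\ge c\,a_j\hbar_j^{\gamma'},\tag{28}$$

with $c>0$ independent of $j$.

This suffices. Since $V^{(j-1)}$ is smooth, its remainder is $o(\hbar^{\gamma'})$ by (A). The later ripples can be taken so small that their effect at $\hbar_j$ is negligible. Thus $|R|\ge c\,a_j\hbar_j^{\gamma'}/2$ for $V$. As $\hbar_j$ is chosen after $a_j$, both parts of (B) follow.

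### A. Ripples near a periodic orbit

Take $V^{(0)}=q_1^2/2+|q_\perp|^2/18$ and $E=1$, where $q_\perp=(q_2,\dots,q_f)$. Let

$$W_j=a_j\lambda^su(q_2/\lambda),\qquad\lambda=\delta_j=\hbar_j^{1/2},$$

with $u\in C_c^\infty(1,2)$ real.

The transverse potential remains strictly convex, with Hessian less than $4/9$. Wirtinger's inequality, applied to $\dot q_\perp$, then excludes nonconstant transverse motions of period at most $3\pi$. The only relevant orbit runs along the $q_1$ axis and has period $2\pi$. Its stability matrix is a rotation by $2\pi/3$ in each transverse plane. The derivatives of the potential on this orbit, up to order $\nu$, are unchanged.

By (24), the difference in (28) equals

$$-a_j\lambda^{s-2}\int_0^1d\theta\,\operatorname{Tr}\big[u(q_2/\lambda)\hat G_{itg}\big].$$

In the frame moving with the flow of $V^{(j-1)}$, the bounds (8) hold with $r=1$. Equations (12), (13) and (15) therefore allow dominated convergence in the coordinates (16), after integration over $\sigma$. As $\lambda$ and $a_j\lambda^{s-2}$ tend to zero, the computation leading to (20) gives

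$$e^{-iS/\hbar}\operatorname{Tr}\big[u(q_2/\lambda)\hat G_{itg}\big]\longrightarrow i(2\pi)^2\operatorname{Tr}[u(y_2)\hat m].$$

By Mehler's formula, the limit is a nonzero constant times $\int u(y)e^{-iy^2/\sqrt3}dy$. This integral does not vanish if $u$ is a narrow positive bump. This proves (28) with $\gamma'=s/2-1$.

### B. Ripples on nonperiodic closed orbits

Let $x=\Omega q_1$ with $\Omega>0$ small. Take $E=10$ and

$$V^{(0)}=\tfrac12x^2+\tfrac12\Lambda(x)|q_\perp|^2,$$

where $\Lambda$ is smooth and nondecreasing, equal to $1/4$ for $x\le1$ and to 1 for $x\ge2$. We modify $V^{(0)}$ where it exceeds 20, as in Sec. II A. The ripples $W_j(q_1)$ will be supported in $3<x<4$.

For small $\Omega$ and energies up to 11, $x$ changes by less than $1/2$ in a time $3\pi$. The force along $q_1$ is negative for $x>0$, so every periodic orbit must visit $x\le0$. An orbit of period at most $3\pi$ would then stay in $x<1$. There the potential is harmonic, with frequencies $\Omega$ and $1/2$, and all periods are at least $4\pi$. Hence the orbit sum in Eq. (2) is empty.

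Let $\hat G_{itg}$ refer to $V^{(j-1)}$. The difference in (28) is

$$-\hbar^{-1}\operatorname{Tr}[W_j\hat G_{itg}]+O\big(\hbar^{-1-f}\|W_j\|_\infty^2\big).\tag{29}$$

To see this, write $\hat G_{itg}$ as a Schwartz function of $\xi=(E-\hat H)/\hbar$, and factor this function into $(1+\xi^2)^{-N}$ times another Schwartz function. The sharp Weyl law for smooth potentials [14] allows $O(\hbar^{1-f})$ levels in each interval of length $\hbar$ near $E$. So each factor has trace norm $O(\hbar^{1-f})$, also after adding $\theta W_j=O(\hbar)$. By Duhamel's formula, this addition changes each factor by $O(\|W_j\|_\infty/\hbar)$ in operator norm. Equation (24) now gives (29).

Up to $O(\hbar^\infty)$, the trace in (29) involves only packets of energy near $E$ that start near $3\le x\le4$. They remain well inside $x>2$. By Eqs. (7) and (9) and Duhamel's formula, we may replace $V^{(j-1)}$ by the separable potential $U(q_1)+|q_\perp|^2/2$, where $U=x^2/2+\sum_{i<j}W_i$.

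The transverse levels are $\hbar[n+(f-1)/2]$, with multiplicity given by the polynomial $d(n)=\binom{n+f-2}{f-2}$. If $\mathcal K$ is the propagator for $U$, then up to $O(\hbar^\infty)$

$$\operatorname{Tr}[W_j\hat G_{itg}]=\sum_{n\ge0}d(n)\int dt\,e^{-int}F(t),$$

$$F(t)=it\,g(t)\,e^{it[E/\hbar-(f-1)/2]}\int dq_1\,W_j(q_1)\,\mathcal K(q_1,q_1,t).$$

All derivatives of $U$ of order at least two are bounded, and $t^2\sup|U''|$ is small. Under these conditions, Fujiwara's theorem [15] gives $\mathcal K=(2\pi i\hbar)^{-1/2}A\,e^{iS/\hbar}$. Here $S$ is the action of the unique classical path, and $A$ equals the positive Van Vleck amplitude $A_0$ up to $O(\hbar)$, with all derivatives. (The bounds on time derivatives follow from the Schrödinger equation.)

On the diagonal and for $3<x<4$, the energy $-\partial_tS$ of the closed path is less than 9. The terms with $n<0$ therefore have no stationary point in $t$, and can be added at a cost $O(\hbar^\infty)$. Poisson summation turns the sum into $2\pi[d(-i\partial_t)F](2\pi)$. Consequently

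$$\operatorname{Tr}[W_j\hat G_{itg}]=c_f\,\hbar^{3/2-f}\int dq_1\,W_j\,(E+\partial_tS)^{f-2}A_0\,e^{iS/\hbar}+O\big(\hbar^{5/2-f}\|W_j\|_\infty\big),\tag{30}$$

where $t=2\pi$ and $|c_f|>0$ depends only on $f$.

We now choose

$$W_j=a_j\hbar_j^{\,s}\,\chi(q_1)\cos\big[S(q_1,q_1,2\pi)/\hbar_j\big],$$

with a fixed bump $\chi\ge0$ supported in $3<x<4$. The derivative of $S(q_1,q_1,2\pi)$ is the momentum change along the closed path. It is negative, and bounded above and away from zero in modulus, uniformly in $j$. Hence (27) holds with $\delta_j=\hbar_j$ once $\hbar_j$ is small.

In (30), one half of the cosine cancels the phase, and the other half gives a nonstationary integral. The first term of (29) thus has modulus at least $c\,a_j\hbar_j^{s-f+1/2}$. The second is $O(a_j^2\hbar_j^{2s-1-f})$, which is smaller because $s>3/2$. This proves (28) with $\gamma'=s-f+1/2$, and completes the proof of (B).

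## VII. Conclusion

For a fixed time window and nondegenerate orbits, we have found the optimal error of the corrected trace formula in every class $C^s$, $s\ge s_0$, and have shown that the formula can fail for $2\le s<s_0$. Two scales determine the error. Structure of the potential at the scale $\hbar^{1/2}$, close to a periodic orbit, contributes $\hbar^{s/2-1}$. Structure at the scale $\hbar$ contributes $\hbar^{s-f+1/2}$ through nonperiodic closed orbits. In three dimensions, a $C^2$ potential can make $\mathcal N$ unbounded in a window that contains no classical period.

Equation (23) also gives the corrections for the self-retracing orbits excluded in Refs. [4,6], such as those along the symmetry lines of the two-dimensional hydrogen atom in a magnetic field. We have not evaluated them numerically. Continuous families of orbits, and time windows that grow as $\hbar\to0$, remain to be studied at finite smoothness.

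## Appendix: Some properties of nearly closed orbits

Write $\Delta X=(\Delta q,\Delta p)=X_t-X$. We estimate $\lambda^{-2f}\int\mathcal W\,dX\,dt$ over $t\in\operatorname{supp}g$ and a small fixed range of energies around $E$, where

$$\mathcal W=\Big\langle\frac{H-E}\lambda\Big\rangle^{-2}R_1^{-f}R_2^{-N},\qquad R_1=\Big\langle\frac{\Delta q}\lambda\Big\rangle,\quad R_2=\Big\langle\frac{|H-E|+|\Delta X|}{r\lambda}\Big\rangle.\tag{A1}$$

By compactness, it is enough to work near each point $(X_*,t_*)$ with $H(X_*)=E$.

**Periodic points.** At a point of $\mathcal P$, the differential of $(H,\Delta X)$ maps $(w,\sigma)$ to $(\ell\cdot w,(M-1)w+\sigma\dot Y)$. By (19), its kernel is the direction of the flow. Its second component is orthogonal to $\ell$, so the kernel is unchanged if we drop a coordinate $\Delta X_a$ with $\ell_a\ne0$.

Let $\tau(X)$ be a local $C^1$ function with $\tau(Y(t))=t$. Then $\tau$, $H-E$ and the remaining $2f-1$ components of $\Delta X$ are local $C^1$ coordinates. This shows that the orbits are isolated and proves (15). It also gives $|X-Y(\tau)|\lesssim|H-E|+|\Delta X|$.

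If $p_*\ne0$, we drop a momentum coordinate. The integrals over $H$, $\Delta q$ and the remaining momenta give $\lambda$, $\lambda^f\log(2r)$ and $(r\lambda)^{f-1}$, respectively.

If $p_*=0$, we drop a position coordinate and set $\tau(X_*)=0$. The momentum $p_Y(\tau)$ on the orbit satisfies $|p_Y(\tau)|\gtrsim|\tau|$. Conservation of energy gives

$$|p_Y(\tau)\cdot\Delta p|\lesssim|\Delta q|+(|H-E|+|\Delta X|)^2\lesssim r\lambda\,\beta R_1R_2^2,\qquad\beta=\frac1r+r\lambda.$$

Therefore

$$\mathcal W\lesssim\beta^{1/2}\left|\frac{p_Y(\tau)\cdot\Delta p}{r\lambda}\right|^{-1/2}\Big\langle\frac{H-E}\lambda\Big\rangle^{-2}R_1^{1/2-f}R_2^{1-N}.$$

The integrals over $H$, the $f-1$ remaining positions and $\Delta p$ give $\lambda$, $\lambda^{f-1}$ and $(r\lambda)^f|\tau|^{-1/2}$. The last factor is integrable in $\tau$. In both cases we obtain

$$\lambda^{-2f}\int\mathcal W\,dX\,dt\lesssim r^f\beta^{1/2}.\tag{A2}$$

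**Nonperiodic points.** Near a point outside $\mathcal P$, we have $R_2^{-N}\lesssim(r\lambda)^N$. We claim that, uniformly on the nearby energy shells,

$$\operatorname{vol}\{(X,t):|\Delta q|\le a\}\lesssim\begin{cases}a,&f=2,\\a^2,&f\ge3.\end{cases}\tag{A3}$$

Only points with $\Delta q=0$ need attention. There the initial and final momenta differ but have the same modulus, so neither vanishes. The final momentum equals $\partial_t\Delta q$, which proves the claim for $f=2$.

For $f\ge3$, describe $(X,t)$ by a trajectory together with an initial time $t_1$ and a final time $t_2$ on it. If the two momenta are linearly independent, the map $(t_1,t_2)\mapsto\Delta q$ has rank two, and (A3) follows.

Otherwise the momenta are opposite. By time reversal, the trajectory then has a turning point at time $t_*/2$. Near this point, take the section on which $p$ is orthogonal to the value of $\nabla V$ at the turning point. It is transverse to the flow. On each energy shell, its points $\Xi$ have coordinates $(q_\perp,p_\perp)\in\mathbb R^{2f-2}$.

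Now let $t_1$ and $t_2$ denote the times spent before and after crossing the section, and let $\bar\Xi$ be $\Xi$ with reversed momentum. Then

$$\Delta q=q(t_2;\Xi)-q(t_1;\bar\Xi).$$

Near their end points, these two arcs have the same energy and almost the same nonzero velocity. Taking a coordinate $x$ along this velocity, write them as graphs over $x$, and let $h(x)$ be the difference of the two graphs.

Both graphs solve the same second order equation with a $C^1$ right-hand side. The map from the section to the position and slope at $x$ is a local $C^1$ diffeomorphism. Since $|\Xi-\bar\Xi|=2|p_\perp|$, it follows that

$$|h|+|h'|\asymp|p_\perp|,\qquad|h''|\lesssim|p_\perp|.$$

On a short fixed interval, either $|h|\gtrsim|p_\perp|$ throughout, or one fixed component of $h'$ has modulus $\gtrsim|p_\perp|$ throughout. In both cases, the set where $|h|\lesssim a$ has length $\lesssim a/|p_\perp|$.

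The condition $|\Delta q|\le a$ thus confines $t_2$ to a set of length $O(a/|p_\perp|)$, and then $t_1$ to a set of length $O(a)$. Since $1/|p_\perp|$ is locally integrable in $\mathbb R^{f-1}$ for $f\ge3$, this proves (A3).

Finally, we sum (A3) over $a=2^j\lambda$ with the weights $2^{-jf}$. The integral over the energy gives one more factor $\lambda$, and we obtain

$$\lambda^{-2f}\int\mathcal W\,dX\,dt\lesssim\lambda^{-b}(r\lambda)^N,\qquad b=\max(2,2f-3).\tag{A4}$$
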